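# The Sharp Exponent for Range versus Concentration via Magnification Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Sah and Sawhney conjectured that a weighted sum of fair bits whose largest atom is $\rho$ takes at most $\rho^{-2}$ values. We prove this inequality when the bits are replaced by uniform digits from any sufficiently large alphabet. The exponent $2$ is optimal for every alphabet. For bits, we obtain exponent $2$ when $\rho$ is measured after a bounded number of convolutions, and exponent $2+\varepsilon$ after discarding $O_\varepsilon(\log(1/\rho))$ weights. The unrestricted binary conjecture remains open.

## I. Introduction

### A. Background

Lau and Nair [1] study sumsets by maximizing the entropy of a sum over couplings of its summands. They also express the magnification ratio as an entropy gain, minimized over an auxiliary input distribution, and analyze it through the Karush–Kuhn–Tucker (KKT) conditions. We study a problem in Littlewood–Offord theory that can be stated in terms of such couplings.

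Let $w=(w_1,\dots,w_n)$ be weights in a torsion-free abelian group. Let $X_1,\dots,X_n$ be independent and uniform on $\{0,\dots,m-1\}$. Write $R_m(w)$ for the range of $\sum_i w_iX_i$ and $\rho_m(w)$ for its largest atom. We consider the inequality
$$|R_m(w)|\le \rho_m(w)^{-2}. \tag{1}$$
The largest entropy of the sum over all joint laws of the digits is $\log|R_m(w)|$. Thus (1) says that no coupling achieves more than twice the min-entropy of the independent one.

Earlier work concerns $m=2$. It asks for the least $\delta(\epsilon)$ such that $\rho_2(w)\ge 2^{-\epsilon n}$ implies $|R_2(w)|\le 2^{\delta(\epsilon)n}$. Nederlof, Pawlewicz, Swennenhuis and Węgrzycki [2], motivated by bin packing, showed that $\delta(\epsilon)\to0$ as $\epsilon\to0$. Jain, Sah and Sawhney [3] proved $\delta(\epsilon)=O(\sqrt\epsilon)$. They conjectured $\delta(\epsilon)\le2\epsilon$, which is (1) for $m=2$. The closest result we know is that of Li [4], who compares $\log|R_2|$ with $\log(1/\rho_2)$ at the cost of a logarithmic factor.

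Our concern is the exact exponent. We prove:

a) inequality (1), for all weights, once $m$ exceeds an absolute constant (Theorem 1);

b) three forms of the binary conjecture with exponent $2$ or $2+\varepsilon$ (Theorem 2);

c) a comparison between the largest min-entropy available under a first-moment constraint and that of a simple random walk (Proposition 2), which is the source of the factor $2$.

### B. Notation

Logarithms are natural and $H$ is Shannon entropy. The weights generate a copy of $\mathbb Z^d$, and zero weights have no effect, so we assume $w_i\in\mathbb Z^d\setminus\{0\}$. For $E\subseteq[1:n]$, let $w_E=(w_i)_{i\in E}$. Integrals in $\theta$ use the uniform probability measure on $(\mathbb R/2\pi\mathbb Z)^d$. The unit mass at $g$ is $\delta_g$, and $\Delta_gF(x)=F(x+g)-F(x)$.

## II. Main

### A. Inequalities with the sharp exponent

**Theorem 1 (Large alphabets).** *There is an absolute constant $m_0$ such that $|R_m(w)|\le\rho_m(w)^{-2}$ for all $m\ge m_0$, all $n$ and all $w$.*

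**Theorem 2 (Binary alphabet).** *There is an absolute constant $K$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that the following hold for every $w$.*

*a) $|R_2(w)|\le\rho_2(w^{(K)})^{-2}$, where $w^{(K)}$ lists each weight $K$ times.*

*b) Some $E\subseteq[1:n]$ with $n-|E|\le C_\varepsilon\log(1/\rho_2(w))$ satisfies $|R_2(w_E)|\le\rho_2(w)^{-2-\varepsilon}$.*

*c) If every value in $w$ occurs at least $C_\varepsilon$ times, then $|R_2(w)|\le\rho_2(w)^{-2-\varepsilon}$.*

*Remark 1.*

- No exponent below $2$ is possible in any of these statements. For $w=(1,\dots,1)$ we have $|R_m(w)|>n$, while Chebyshev's inequality gives $\rho_m(w)=\Omega(1/(m\sqrt n))$.
- For $m=2^r$, Theorem 1 is the original binary conjecture for the weights $(2^jw_i)_{i\le n,\,j<r}$.
- We do not prove (1) for arbitrary weights when $2\le m<m_0$. Our constants are effective but very large.

The proofs have three steps. Magnification ratios bound $\log|R_m|$ by the entropy of an auxiliary distribution plus its sensitivity to shifts by the weights. We then optimize that distribution under a first-moment constraint, so that the KKT conditions control the sensitivity. Finally, we compare first moments with second moments.

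### B. Compound Poisson sums

**Definition 1.** A *rate measure* is a function $\mu:\mathbb Z^d\to[0,\infty)$ of finite total mass $\|\mu\|$. Let $Z_\mu$ be the compound Poisson sum in which each $g$ occurs a Poisson$(\mu(g))$ number of times, each occurrence with an independent fair sign. Its law is $P_\mu$, and its characteristic function is $e^{-\psi_\mu}$, where
$$\psi_\mu(\theta)=\sum_g\mu(g)(1-\cos g\cdot\theta).$$
Put
$$\Phi(\mu)=-\log P_\mu(0)=-\log\int e^{-\psi_\mu}\,d\theta,$$
$$f_\mu=\frac{P_\mu}{P_\mu(0)},\qquad u_\mu=1-f_\mu,\qquad q_\mu=-\log f_\mu .$$

Let $\mathbb E_\mu$ be expectation over $\theta$ with density proportional to $e^{-\psi_\mu}$, and write $\langle\nu,h\rangle=\sum_g\nu(g)h(g)$. Fourier inversion gives $f_\mu(g)=\mathbb E_\mu\cos g\cdot\theta\in[0,1]$. Hence $\Phi(\mu)$ is the min-entropy of $Z_\mu$. Moreover,
$$\Phi(\nu)-\Phi(\mu)=-\log\mathbb E_\mu e^{\psi_\mu-\psi_\nu},\qquad \mathbb E_\mu\psi_\nu=\langle\nu,u_\mu\rangle. \tag{2}$$
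In particular, the derivative of $\Phi$ at $\mu$ in the direction $\nu$ is $\langle\nu,u_\mu\rangle$.

The next inequality is due to Regev and Stephens-Davidowitz [7] for lattice Gaussians and to Price [8] for abelian Cayley graphs. Appendix A contains a proof.

**Lemma 1.** *For all $x,y$, we have $f_\mu(x)^2f_\mu(y)^2\le f_\mu(x+y)f_\mu(x-y)$. Equivalently,*
$$q_\mu(x+y)+q_\mu(x-y)\le2q_\mu(x)+2q_\mu(y).$$

**Lemma 2.** *Let $\mu,\nu$ be rate measures, and let $\mathsf D\mu$ be the image of $\mu$ under $g\mapsto2g$.*

1. *$0\le\Phi(\mu)\le\|\mu\|$ and $\Phi(\mathsf D\mu)=\Phi(\mu)$. If $\psi_\mu\le\psi_\nu$, then $\Phi(\mu)\le\Phi(\nu)$.*
2. *$\Phi$ is concave, and $\Phi(\nu)\le\Phi(\mu)+\langle\nu-\mu,u_\mu\rangle$.*
3. *The gain $\Phi(\mu+\nu)-\Phi(\mu)$ is nonincreasing in $\mu$.*
4. *$H(Z_\nu)\le\Phi(\mu)+\langle\nu,q_\mu\rangle$.*
5. *$\|\Delta_gP_\mu\|_1\le2\sqrt{u_\mu(g)}$.*

*Proof.* For 1), no jump occurs with probability $e^{-\|\mu\|}$, and doubling is injective. Monotonicity follows from the integral formula. Part 2) follows from (2) and Jensen's inequality.

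For 3), write $f=f_{\mu+\tau\eta}$, where $\eta$ is a rate measure. Differentiating the Fourier formula gives
$$\frac{d}{d\tau}f(g)=\sum_h\eta(h)\left[\frac{f(g+h)+f(g-h)}2-f(g)f(h)\right].$$
This is nonnegative by Lemma 1 and the AM–GM inequality. So $u_\mu$ is nonincreasing in $\mu$, and hence so is the gain $\int_0^1\langle\nu,u_{\mu+\tau\nu}\rangle\,d\tau$.

For 4), condition on the unsigned jumps of $Z_\nu$ and average their signs one at a time. Lemma 1 gives $\mathbb E\,q_\mu(Z_\nu)\le\langle\nu,q_\mu\rangle$. Now use
$$H(Z_\nu)\le-\mathbb E\log P_\mu(Z_\nu)=\Phi(\mu)+\mathbb E\,q_\mu(Z_\nu).$$

For 5), let $P=P_\mu$ and $a=\sum_x\sqrt{P(x)P(x+g)}$. Replacing $g$ by $-g$ does not change $a$. Averaging the two expressions and using Lemma 1,
$$a\ge\sum_x\sqrt{P(x)}\,\big(P(x+g)P(x-g)\big)^{1/4}\ge\sqrt{f_\mu(g)}.$$
By Cauchy–Schwarz, $\|\Delta_gP\|_1\le\sqrt{(2-2a)(2+2a)}\le2\sqrt{u_\mu(g)}$. ∎

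### C. An entropic bound from the magnification ratio

We use the Plünnecke–Ruzsa inequality for different summands. A proof by maximal couplings, based on the characterization in [1], appears in [6].

**Theorem 3 (Ruzsa [5]).** *For finite nonempty subsets $A,B_1,\dots,B_k$ of an abelian group,*
$$\min_{\emptyset\ne S\subseteq A}\frac{|S+B_1+\dots+B_k|}{|S|}\le\prod_{i=1}^k\frac{|A+B_i|}{|A|}.$$

**Lemma 3.** *Every probability mass function $F$ on $\mathbb Z^d$ satisfies*
$$\log|R_m(w)|\le H(F)+\frac{m-1}2\sum_i\|\Delta_{w_i}F\|_1 .$$

*Proof.* Apply Theorem 3 to $m-1$ copies of each set $\{0,w_i\}$. For finite nonempty $A$, this gives
$$\log|R_m(w)|\le\log|A|+(m-1)\sum_i\frac{|(A+w_i)\setminus A|}{|A|}.$$
Take $A=A_s=\{x:F(x)>s\}$, where $s>0$. Since $\sum_{x\in A_s}F(x)\le1$, Jensen's inequality gives $|A_s|\log|A_s|\le\sum_{x\in A_s}\log(1/F(x))$. Therefore
$$|A_s|\log|R_m(w)|\le\sum_{x\in A_s}\log\frac1{F(x)}+(m-1)\sum_i|(A_s+w_i)\setminus A_s|,$$
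which also holds when $A_s$ is empty. Integrate over $s>0$. The left side gives $\log|R_m(w)|$, the first sum gives $H(F)$, and
$$\int_0^\infty|(A_s+g)\setminus A_s|\,ds=\sum_x\big(F(x-g)-F(x)\big)_+=\tfrac12\|\Delta_gF\|_1.\qquad∎$$

**Lemma 4.** *Every rate measure $\mu$ satisfies*
$$\log|R_m(w)|\le\Phi(\mu)+3\langle\mu,q_\mu\rangle+4(m-1)\sum_i\sum_{j\ge0}2^{-j}u_\mu(2^jw_i)^{3/2}.$$

*Proof.* Take $F=P_{3\mu}=P_\mu*P_\mu*P_\mu$ in Lemma 3. By Lemma 2(4), $H(F)\le\Phi(\mu)+3\langle\mu,q_\mu\rangle$.

Let $N_k(g)=\|\Delta_g^kF\|_1$. Placing one difference on each convolution factor and using Lemma 2(5) gives $N_3(g)\le8u_\mu(g)^{3/2}$. We also have
$$\Delta_{2g}=2\Delta_g+\Delta_g^2,\qquad \Delta_{2g}^2=4\Delta_g^2+(4+\Delta_g)\Delta_g^3 .$$
The operator $4+\Delta_g$ is $3$ plus a translation, so its norm on $\ell_1$ is at most $4$. Hence
$$2N_1(g)\le N_1(2g)+N_2(g),\qquad 2N_2(g)\le\tfrac12N_2(2g)+2N_3(g).$$
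Adding these shows that the bounded function $M=N_1+\frac12N_2$ satisfies $M(g)\le\frac12M(2g)+N_3(g)$. Iterating,
$$N_1(w_i)\le\sum_{j\ge0}2^{-j}N_3(2^jw_i)\le8\sum_{j\ge0}2^{-j}u_\mu(2^jw_i)^{3/2}.\qquad∎$$

## III. Optimization of the Auxiliary Distribution

### A. Optimality conditions

**Definition 2.** Fix an integer $J\ge0$, and put $\omega_j=2^{\max(j,J)}$ for $j\ge0$. For a nonnegative array $t=(t_{ij})$, let $\mu_t=\sum_{i,j}t_{ij}\delta_{2^jw_i}$. For $b,s>0$, define
$$V_J(b)=\max\Big\{\Phi(\mu_t):\ \sum_j\omega_jt_{ij}\le b\ \text{ for all }i\Big\},\qquad U(s)=\Phi\Big(s\sum_i\delta_{w_i}\Big).$$

The feasible set is compact in the product topology. Since $t_{ij}\le b2^{-j}$, the objective is continuous on it, so the maximum is attained. Both functions are concave and nondecreasing.

Fix a maximizer $t$. By increasing the $t_{i0}$, we may assume that all $n$ constraints are tight. Put $\mu=\mu_t$ and define the multipliers
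$$c_i=\sup_j\frac{u_\mu(2^jw_i)}{\omega_j}.$$

**Lemma 5.**

1. *If $t_{ij}>0$, then $u_\mu(2^jw_i)=\omega_jc_i$. Hence $\sum_jt_{ij}u_\mu(2^jw_i)=bc_i$.*
2. *If $\sum_j\omega_jt'_{ij}\le b_i'$ for all $i$, then $\Phi(\mu_{t'})\le V_J(b)+\sum_i(b_i'-b)c_i$. In particular, $V_J'(b)=\sum_ic_i$ whenever the derivative exists.*
3. *If the value $w_i$ occurs at least $k$ times in $w$, then $c_i\le\log(8kb+2)/(kb)$.*

*Proof.* If 1) failed, moving a little budget from $j$ to an index with a larger ratio would increase $\Phi$. Part 2) follows from 1) and Lemma 2(2).

For 3), let $\nu$ be the part of $\mu$ contributed by $k$ indices of weight $w_i$. These indices share the multiplier $c_i$. Parts 2) and 3) of Lemma 2 give
$$kbc_i=\langle\nu,u_\mu\rangle\le\Phi(\mu)-\Phi(\mu-\nu)\le\Phi(\nu).$$
Now $Z_\nu=Nw_i$ for an integer random variable $N$ with $\mathbb E|N|\le kb$. So $|N|\le2kb$ with probability at least $1/2$, and the largest atom of $N$ is at least $1/(8kb+2)$. ∎

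**Proposition 1.** *If $c_i\le\frac12\,8^{-J}$ for all $i$, then*
$$\log|R_m(w)|\le V_J(b)+\big(9b+30(m-1)\big)\sum_ic_i .$$

*Proof.* We estimate the two error terms in Lemma 4. Recall that $-\log(1-u)\le\frac32u$ for $0\le u\le\frac12$.

Suppose $t_{ij}>0$. If $j\le J$, then $u_\mu(2^jw_i)=2^Jc_i\le\frac12$, so $q_\mu(2^jw_i)\le\frac32u_\mu(2^jw_i)$. If $j>J$, then
$$u_\mu(2^{j-1}w_i)\le2^{j-1}c_i=\tfrac12u_\mu(2^jw_i)\le\tfrac12 .$$
Lemma 1 with $x=y$ then gives $q_\mu(2^jw_i)\le4q_\mu(2^{j-1}w_i)\le3u_\mu(2^jw_i)$. Summing over both cases, $3\langle\mu,q_\mu\rangle\le9b\sum_ic_i$.

For the other error term, fix $i$ with $c_i>0$ and split $\sum_j2^{-j}u_\mu(2^jw_i)^{3/2}$ into three parts.

- The terms with $j<J$ total at most $2(2^Jc_i)^{3/2}\le2c_i$.
- The terms with $j\ge J$ and $2^jc_i\le1$ total at most $c_i\sum\sqrt{2^jc_i}\le c_i/(1-2^{-1/2})\le3.5\,c_i$.
- The terms with $2^jc_i>1$ total at most $2c_i$, since $u_\mu\le1$.

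The sum is therefore at most $7.5\,c_i$. It vanishes when $c_i=0$. ∎

We will choose $b$ by averaging. If $W$ is concave and nondecreasing and $0<a<a'$, then $W$ has a point of differentiability $b\in(a,a')$ with
$$bW'(b)\le\frac{W(a')-W(a)}{\log(a'/a)}. \tag{3}$$
Indeed, integrating the opposite strict inequality against $db/b$ gives a contradiction.

### B. First moments versus second moments

For $w=(1,\dots,1)$, the function $V_0(b)$ grows like $\log(bn)$, while $U(s)$ grows like $\frac12\log(sn)$. The next proposition shows that this ratio is the worst possible.

**Proposition 2.** *Let $b>0$, and let $\ell,r\ge0$ be integers.*

*a) $V_0(b)\le2U(2b)$.*

*b) $\frac32V_0(b)-\frac12V_0(2^{1-\ell}b)\le\frac32U(2^{1+\ell+r}b)+\frac12U(2^{1-\ell-3r}b)$.*

*c) If $\ell<J$, then $(1-\ell/J)\,V_J(b)\le2U(2^{3-\ell}b)$.*

*Proof.* Let $(\bar t_{ij})$ be nonnegative and nonincreasing in $j$, with $\sum_j2^j\bar t_{ij}\le\bar b$ for every $i$. Put $\nu_j=\sum_i\bar t_{ij}\delta_{w_i}$. For a sequence of rate measures with summable masses, write
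$$[\eta_0,\eta_1,\dots]=\Phi\Big(\sum_k\mathsf D^k\eta_k\Big).$$
Set $z_j=[\nu_j,\nu_{j+1},\dots]$ and $d_j=z_j-z_{j+1}$. By Lemma 2(1), a leading zero does not change a bracket. So $d_j\ge0$ is the gain from placing $\nu_j$ in front of $(\nu_{j+1},\nu_{j+2},\dots)$. The same lemma gives $z_j\to0$, and hence
$$\sum_{j\ge\ell}d_j=z_\ell\le V_0(2^{-\ell}\bar b). \tag{4}$$

Consider indices $j_0<j_1<\cdots$ with $2k-j_k\le\kappa$ for all $k$. We claim that
$$\sum_kd_{j_k}\le U(2^\kappa\bar b). \tag{5}$$
Since $\nu_{j_k+h}\ge\nu_{j_{k+h}}$ for every $h\ge1$, Lemma 2(3) gives
$$d_{j_k}\le[\nu_{j_k},\nu_{j_{k+1}},\dots]-[\nu_{j_{k+1}},\nu_{j_{k+2}},\dots].$$
Summing over $k$ bounds the left side of (5) by $[\nu_{j_0},\nu_{j_1},\dots]$. Now $1-\cos2^kx\le4^k(1-\cos x)$ and $\sum_k4^k\bar t_{ij_k}\le2^\kappa\bar b$. So (5) follows from Lemma 2(1).

For a) and b), let $t$ attain $V_0(b)$ and put $\bar t_{ij}=\sum_{h\ge j}t_{ih}$. We may take $\bar b=2b$, and $V_0(b)\le z_0$. Applying (5) to the even indices and to the odd indices, with $\kappa=0$, proves a).

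For b), let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sums of $d_j$ over the ranges
$$[0,\ell),\qquad[\ell,\ell+3r),\qquad[\ell+3r,\infty).$$
Select all of the first range, two residue classes modulo $3$ in the second, and one parity class in the third. Then (5) applies with $\kappa=\ell+r$. Averaging over the six such selections,
$$\Sigma_1+\tfrac23\Sigma_2+\tfrac12\Sigma_3\le U(2^{1+\ell+r}b).$$
Selecting only a parity class in the third range allows $\kappa=-\ell-3r$, so
$$\tfrac12\Sigma_3\le U(2^{1-\ell-3r}b).$$
Add these two inequalities with weights $\frac32$ and $\frac12$. The left side becomes $\frac32\Sigma_1+\Sigma_2+\Sigma_3=\frac32z_0-\frac12z_\ell$. Part b) follows from (4) and $V_0(b)\le z_0$.

For c), let $t$ attain $V_J(b)$. Put $\bar t_{ij}=b2^{-J}$ for $j\le J$, and $\bar t_{ij}=\sum_{h\ge j}t_{ih}$ for $j>J$. Since $\sum_jt_{ij}\le b2^{-J}$, this array is nonincreasing and dominates $t$. We may take $\bar b=4b$.

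Here $\nu_0=\dots=\nu_J$, so Lemma 2(3) gives $d_0\le\dots\le d_J$. Thus $z_0-z_\ell\le(\ell/J)z_0$. By (4) and a),
$$(1-\ell/J)V_J(b)\le z_\ell\le V_0(2^{2-\ell}b)\le2U(2^{3-\ell}b).\qquad∎$$

**Corollary 1.** *For all $m\ge2$ and all $w$,*
$$\log|R_m(w)|\le\tfrac32U(2^{72}m^{4/3})+\tfrac12U(1/4).$$

*Proof.* Let $r$ be the least integer for which $a=8^r/4$ is at least $30m$. Then $8^r<960m$.

Take $J=0$ and $b\ge a$. Lemma 5(3) with $k=1$ gives $c_i\le\frac12$. At points of differentiability, Proposition 1 therefore yields
$$\log|R_m(w)|\le V_0(b)+10\,bV_0'(b).$$
Apply (3) on $(a,2^{29}a)$. Since $29\log2>20$,
$$\log|R_m(w)|\le\tfrac32V_0(2^{29}a)-\tfrac12V_0(a).$$
By Proposition 2b) with $\ell=30$, this is at most $\frac32U(2^{58}16^r)+\frac12U(1/4)$. Finally, $16^r<(960m)^{4/3}<2^{14}m^{4/3}$. ∎

### C. Proof of Theorem 1

Put $\lambda=m^2/20$ and $\sigma=2^{72}m^{4/3}$. We need three one-dimensional facts, proved in Appendix B.

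**Lemma 6.** *Let $y(x)=1-\cos x$ and $\phi(x)=(1+\lambda y(x))^{-1/2}$.*

1. *$\big|\frac1m\sum_{k=0}^{m-1}e^{ikx}\big|\le\phi(x)$.*
2. *For some $\beta\in(0,1)$, we have $-\log\phi(x)=\sum_{k\ge1}\frac{\beta^k}k(1-\cos kx)$.*
3. *For all sufficiently large $m$, we have $\int_0^\pi e^{-\sigma y}\phi\,dx\ge\frac1{40}\int_0^\pi\phi\,dx$.*

Let $m$ be large. Define
$$\gamma_i=\sum_{k\ge1}\frac{\beta^k}k\delta_{kw_i},\qquad\gamma=\sum_i\gamma_i,\qquad y_i=1-\cos w_i\cdot\theta .$$
Then $\psi_\gamma=\frac12\sum_i\log(1+\lambda y_i)$. Fourier inversion and Lemma 6(1) give
$$\Phi(\gamma)\le\log(1/\rho_m(w)). \tag{6}$$
Put $D=\mathbb E_\gamma\psi_\gamma\ge0$ and $\Lambda=\log(1+\lambda/\sigma)$. We compare both terms of Corollary 1 with $\Phi(\gamma)$.

For large $m$, we have $y\le\log(1+\lambda y)$ on $[0,2]$. Parts 1) and 2) of Lemma 2 then give
$$U(1/4)\le\Phi(\gamma/2)\le\Phi(\gamma)-D/2. \tag{7}$$

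Next, let $p_i=\mathbb E_\gamma e^{-\sigma y_i}$. By (2), Lemma 2(3) and Lemma 6(3),
$$\log\frac1{p_i}=\Phi(\gamma+\sigma\delta_{w_i})-\Phi(\gamma)\le\Phi(\gamma_i+\sigma\delta_{w_i})-\Phi(\gamma_i)\le\log40 .$$
The last step uses that $w_i\cdot\theta$ is uniform on the circle when $\theta$ is uniform. It follows that $\log(1/p_i)\le(1-p_i)/p_i\le40(1-p_i)$.

Concavity of the logarithm gives
$$1-e^{-\sigma y}\le\min(1,\sigma y)\le\frac{\log(1+\lambda y)}{\Lambda}.$$
Hence $\sum_i(1-p_i)\le2D/\Lambda$. Adding the measures $\sigma\delta_{w_i}$ to $\gamma$ one at a time and using Lemma 2(3) again,
$$U(\sigma)\le\Phi\Big(\gamma+\sigma\sum_i\delta_{w_i}\Big)\le\Phi(\gamma)+\sum_i\log\frac1{p_i}\le\Phi(\gamma)+\frac{80D}\Lambda. \tag{8}$$

Substituting (7) and (8) into Corollary 1,
$$\log|R_m(w)|\le2\Phi(\gamma)+\Big(\frac{120}\Lambda-\frac14\Big)D .$$
The number $\Lambda$ depends only on $m$ and tends to infinity. So the last term is nonpositive once $m$ exceeds an absolute constant, and (6) completes the proof. ∎

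### D. Proof of Theorem 2

Let $L=\log(1/\rho_2(w))$. Since $|\cos(x/2)|\le e^{-(1-\cos x)/4}$, Fourier inversion gives
$$U(k/4)\le\log\big(1/\rho_2(w^{(k)})\big)\qquad\text{for every integer }k\ge1 .$$
Corollary 1 gives $\log|R_2(w)|\le2U(2^{74})$. This proves a) with $K=2^{76}$.

For b) and c), choose an integer $p\ge2$ such that
$$\Big(1+\frac{39}{p\log2}\Big)\frac{2p}{p-1}\le2+\varepsilon .$$
Set $B=2^p$, $\ell=p+5$, $J=p\ell$ and $\alpha=\frac128^{-J}$. Proposition 2c) gives
$$V_J(B)\le\frac{2p}{p-1}\,U(1/4)\le\frac{2p}{p-1}\,L. \tag{9}$$

For b), let $V_J^E$ denote the function $V_J$ for the weights $w_E$, and define
$$W(b)=\min_{E\subseteq[1:n]}\big\{V_J^E(b)+\alpha(n-|E|)\big\}.$$
This function is nonnegative, concave and nondecreasing, and $W\le V_J$. By (3), some $b\in(1,B)$ satisfies $bW'(b)\le V_J(B)/\log B$.

Let $E$ attain the minimum at this $b$. Then (9) gives $n-|E|\le V_J(B)/\alpha\le4L/\alpha$.

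Let $(c_i)_{i\in E}$ be the multipliers for $V_J^E(b)$. Apply Lemma 5(2) with budget $0$ at $i$ and budget $b$ elsewhere. Together with the minimality of $E$, this gives
$$bc_i\le V_J^E(b)-V_J^{E\setminus\{i\}}(b)\le\alpha .$$
So Proposition 1 applies to $w_E$. Lemma 5(2) also gives $W(b')\le W(b)+(b'-b)\sum_ic_i$ for all $b'>0$, whence $\sum_ic_i=W'(b)$. Therefore
$$\log|R_2(w_E)|\le W(b)+39\,bW'(b)\le\Big(1+\frac{39}{\log B}\Big)V_J(B)\le(2+\varepsilon)L. \tag{10}$$

For c), choose $k$ so that $\log(8x+2)/x\le\alpha$ for all $x\ge k$. If every value occurs at least $k$ times, Lemma 5(3) gives $c_i\le\alpha$ for every $b\ge1$. Choose $b\in(1,B)$ by applying (3) to $V_J$. Then (10) holds with $W=V_J$ and $E=[1:n]$.

Taking $C_\varepsilon=\max(k,4/\alpha)$ proves both parts. ∎

## IV. Conclusion

Over every sufficiently large alphabet, the logarithm of the range of a weighted sum is at most twice its min-entropy, and the factor two is optimal. For bits, the same factor holds in the three forms of Theorem 2.

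The unrestricted binary case would need much finer constants. For $w=(1,\dots,1)$, the two sides of (1) differ asymptotically by the factor $\pi(m+1)/6$. This margin absorbs our losses when $m$ is large, but it is only $\pi/2$ when $m=2$.

## Bibliographic Remarks

From [1] we take the view of a sumset as a maximal entropy, which we use to interpret (1). The passage through magnification ratios with an auxiliary distribution, and the use of KKT conditions to analyze the optimizer, have parallels in [1].

The proof of Lemma 1 follows the Cauchy–Schwarz argument of [7] and uses Ginibre's change of variables [9]. Lemma 2(3) is a form of Ginibre's correlation inequality. Its Shannon analogue is due to Kaimanovich and Vershik [10]. The level sets in Lemma 3 are those underlying the layered entropy of [11], and the recursion in Lemma 4 is Marchaud's argument [12]. The multipliers $c_i$ play a role similar to Lewis weights [13].

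The exponential bound on $|\cos|$ is standard in anticoncentration, as in Halász [14]. Allowing a few exceptional weights, as in Theorem 2b), follows the inverse Littlewood–Offord theorems of Tao and Vu [15].

## References

[1] C. W. Lau and C. Nair, "Information inequalities via ideas from additive combinatorics," arXiv preprint, Dec. 2023.

[2] J. Nederlof, J. Pawlewicz, C. M. F. Swennenhuis, and K. Węgrzycki, "A faster exponential time algorithm for bin packing with a constant number of bins via additive combinatorics," *Proc. SODA*, 2021.

[3] V. Jain, A. Sah, and M. Sawhney, "Anticoncentration versus the number of subset sums," *Advances in Combinatorics*, 2021:6.

[4] J. Li, "Multiplicative comparisons of Rényi entropies for weighted Bernoulli sums," arXiv:2609.01529, 2026.

[5] I. Z. Ruzsa, "Sumsets and structure," in *Combinatorial Number Theory and Additive Group Theory*, Birkhäuser, 2009.

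[6] C. Nair, A. Namayandeh, and Z. Zhu, "From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Plünnecke," arXiv:2610.11614, 2026.

[7] O. Regev and N. Stephens-Davidowitz, "An inequality for Gaussians on lattices," *SIAM J. Discrete Math.*, 2017.

[8] T. M. Price, "An inequality for the heat kernel on an Abelian Cayley graph," *Electron. Commun. Probab.*, 2017.

[9] J. Ginibre, "General formulation of Griffiths' inequalities," *Comm. Math. Phys.*, 1970.

[10] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: boundary and entropy," *Ann. Probab.*, 1983.

[11] C. T. Li, "Discrete layered entropy, conditional compression and a tighter strong functional representation lemma," arXiv preprint, 2025.

[12] A. Marchaud, "Sur les dérivées et sur les différences des fonctions de variables réelles," *J. Math. Pures Appl.*, 1927.

[13] D. R. Lewis, "Finite dimensional subspaces of $L_p$," *Studia Math.*, 1978.

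[14] G. Halász, "Estimates for the concentration function of combinatorial number theory and probability," *Period. Math. Hungar.*, 1977.

[15] T. Tao and V. Vu, "Inverse Littlewood–Offord theorems and the condition number of random discrete matrices," *Ann. of Math.*, 2009.

## Appendix A: Proof of Lemma 1

The map $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)$ is a surjective endomorphism of the product of two tori, so it preserves the uniform measure. Put
$$\mathcal K(\xi,\eta)=e^{-\psi_\mu(\xi+\eta)-\psi_\mu(\xi-\eta)}=e^{-2\|\mu\|}\exp\Big(2\sum_g\mu(g)\cos(g\cdot\xi)\cos(g\cdot\eta)\Big).$$
This kernel is even in each variable. Expanding the exponential shows that it is positive semidefinite. Hence so is
$$\mathcal B(a,a')=\iint\mathcal K(\xi,\eta)\cos(a\cdot\xi)\cos(a'\cdot\eta)\,d\xi\,d\eta .$$
Fourier inversion and the change of variables give $P_\mu(x)P_\mu(y)=\mathcal B(x+y,x-y)$. In particular, $\mathcal B(a,a)=P_\mu(a)P_\mu(0)$. By Cauchy–Schwarz,
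$$P_\mu(x)^2P_\mu(y)^2\le P_\mu(x+y)P_\mu(x-y)P_\mu(0)^2.\qquad∎$$

## Appendix B: Proof of Lemma 6

For 1), put $v=x/2$. The claim is immediate if $\sin mv=0$. Otherwise, the inverse square of the left side is
$$\frac{m^2\sin^2v}{\sin^2mv}=\sin^2v\sum_{k=0}^{m-1}\frac1{\sin^2(v+k\pi/m)}.$$
This identity follows from $1/\sin^2z=\sum_{h\in\mathbb Z}(z-h\pi)^{-2}$. Two of the points $v+k\pi/m$ lie within $\pi/m$ of $\pi\mathbb Z$, and at least one of them has $k\ne0$. Keeping that term and the term $k=0$, the display is at least
$$1+\frac{m^2}{\pi^2}\sin^2v=1+\frac{m^2}{2\pi^2}\,y(x)\ge1+\lambda y(x).$$

For 2), choose $\beta\in(0,1)$ with $2\beta/(1-\beta)^2=\lambda$. Then $1+\lambda y(x)=|1-\beta e^{ix}|^2/(1-\beta)^2$. Expanding the logarithm gives the stated series.

For 3), use $2x^2/\pi^2\le y(x)\le x^2/2$ on $[0,\pi]$. On the interval $\lambda^{-1/2}\le x\le\sigma^{-1/2}$, we have $e^{-\sigma y}\ge e^{-1/2}$ and $1+\lambda y\le\frac32\lambda x^2$. So
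$$\int_0^\pi e^{-\sigma y}\phi\,dx\ge\frac{\log(\lambda/\sigma)}{5\sqrt\lambda}.$$
Also $\phi(x)\le\min\big(1,\pi/(x\sqrt{2\lambda})\big)$, so $\int_0^\pi\phi\,dx\le2\lambda^{-1/2}\log\lambda$ for large $m$. Since $\log(\lambda/\sigma)/\log\lambda\to1/3$, the ratio of the two integrals is eventually at least $1/40$. ∎
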